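\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\bfX}{\bm{X}}
\newcommand{\bfZ}{\bm{Z}}

\begin{document}

\title[LAN near a Generalized Pareto Process]{A Short Proof of Local Asymptotic Normality near a Generalized Pareto Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aulbach and Falk (2012) proved local asymptotic normality (LAN) of the point process of
exceedances in two parametric models around a generalized Pareto process. We give a short,
self-contained proof under their assumptions.

The loglikelihood ratio is exactly a linear statistic of the exceedances minus the logarithm of
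its exponential moment. One elementary limit for this moment yields the centering constant,
the negligibility of the remainder and the asymptotic normality of the central sequence. It
covers both models and also gives the limit laws of the test statistics under local
alternatives.
\end{abstract}

\maketitle

\section{Introduction}

The peaks-over-threshold method infers the tail of a distribution from the observations above
a high level. Its reference models are the generalized Pareto distributions, which
\citet{balh74} and \citet{pick75} identified as limit laws of such exceedances. Multivariate
versions are treated in \citet[Chapter~5]{fahure10}.

If each observation is a curve, the reference model is a generalized Pareto process; see
\citet{buihz08} and \citet{ferh14}. One then wants to know how small a departure from this
model the exceedances can reveal. \citet{aulf12} answered this question for two families of
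alternatives by proving local asymptotic normality (LAN). The purpose of this paper is a
simpler proof of their result.

\subsection{Previous work}

We use the following construction, which goes back to \citet{buihz08}, in the notation of
\citet{aulf12}.

\begin{definition}
A \emph{generator} is a process $\bfZ=(Z_t)_{t\in[0,1]}$ with continuous paths such that
$E(Z_t)=1$ and $0\le Z_t\le m$ for all $t$, where $m\ge1$ is a constant. Given a constant $M<0$
and a random variable (rv) $W>0$ independent of $\bfZ$, put
\begin{equation}\label{eq:process}
X_t:=\max\left(-W/Z_t,\,M\right),\qquad t\in[0,1],
\end{equation}
with $-W/0:=-\infty$. If $W$ is uniform on $(0,1)$, then $\bfX=(X_t)_{t\in[0,1]}$ is a
\emph{standard generalized Pareto process} (GPP).
\end{definition}

The main result of \citet{aulf12} is their Theorem~2.2 (we use the numbering of the arXiv
version). Its proof splits the likelihood into a binomial factor for the number of exceedances
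and a conditional factor for their values. The logarithm of each factor is expanded to second
order, and each expansion needs a law of large numbers, a central limit theorem and remainder
estimates. A further expansion gives their Theorem~3.2 on exponential families. A related
model was studied in \citet{aulf11}.

General LAN results are due to \citet{falk98} for truncated empirical processes, to
\citet{fali98} for thinned empirical processes, and to \citet{lilo99} for Poisson processes.
One could also adapt Le~Cam's classical argument, as presented in
\citet[Theorem~7.2]{vdv98}, to the censored observations. This avoids the splitting, but it
still requires a Taylor expansion of a random sum, a variance bound and a central limit
theorem for the linear term, and a law of large numbers for the quadratic term.

\subsection{Overview of the present paper}

We leave the random sum unexpanded. The loglikelihood ratio has the exact form
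\[
G_n(g_n)-\log E_0\left(e^{G_n(g_n)}\right),
\]
where $G_n$ is the centered and scaled point process of exceedances and $g_n$ is a nonrandom
function. A first order expansion shows that $g_n$ converges uniformly to some $g$. All that
remains is the limit
\[
\log E_0\left(e^{G_n(g_n)}\right)\to\frac12\int_0^1 g(u)^2\,du,
\]
which takes a few lines because the left side is explicit. Applied to $g_n$, this limit gives
the centering constant. Applied to the multiples of $g_n-g$, it shows that the remainder
vanishes, and applied to the multiples of $g$, it gives asymptotic normality. No random
quadratic term appears, and we never condition on the number of exceedances.

The ingredients are classical, and our contribution lies in their arrangement. Writing a
loglikelihood ratio as a linear statistic minus its cumulant function is the usual device for
exponential families. The limit above is the moment generating function proof of the central
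limit theorem, carried out with a varying integrand. The Hellinger integrals used by
\citet{lilo99} are related, being exponential moments of the loglikelihood ratio.

Besides Slutsky's lemma and the Cram\'er--Wold device, the only limit theorem we quote is the
continuity theorem of \citet{curt42}: if rv $\zeta_n,\zeta$ have finite moment generating
functions and $E(e^{t\zeta_n})\to E(e^{t\zeta})$ for all $t\in\R$, then $\zeta_n\to\zeta$ in
distribution. Here $\zeta$ may be constant.

Section~\ref{sec:delta} proves the main result, Theorem~\ref{thm:lan}, and then derives the
limit laws of the test statistics under local alternatives. Section~\ref{sec:exp} treats the
exponential family.

\section{Exceedances in $\delta$-neighborhoods of a standard GPP}\label{sec:delta}

Let $\Theta\subset\R$ be open with $0\in\Theta$, and let $u_0\in(0,1)$ and $\delta>0$. Under
$P_\vartheta$, $\vartheta\in\Theta$, the distribution function (df) $H_\vartheta$ of the rv $W$
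in \eqref{eq:process} is assumed to have on $[0,u_0]$ a density
\begin{equation}\label{eq:model}
h_\vartheta(u)=1+\vartheta u^\delta+r_\vartheta(u),
\end{equation}
where $r_0=0$, $r_\vartheta(0)=0$ and, for some $\varepsilon_0>0$,
\begin{equation}\label{eq:remainder}
\lim_{u\downarrow0}\ \sup_{0<\abs\vartheta\le\varepsilon_0}
\abs{\frac{r_\vartheta(u)}{\vartheta u^\delta}}=0.
\end{equation}
The restriction $\delta\le1$ of \citet{aulf12} will not be needed. The law of $\bfZ$ does not
depend on $\vartheta$. We put
\[
S:=\inf_{t\in[0,1]}Z_t\in[0,m],\qquad A:=E(S),\qquad B:=E\left(S^{1+\delta}\right),
\]
and assume $A>0$. Throughout, $\int g$ means $\int_0^1g(u)\,du$, and $\to_{D_\vartheta}$
denotes convergence in distribution under $P_\vartheta$.

\subsection{Local asymptotic normality}

Let $\bfX^{(1)},\dots,\bfX^{(n)}$ be independent copies of $\bfX$, and take a threshold $c$ with
$\max(M,-u_0/m)<c<0$. The path $\bfX^{(i)}$ stays above $c$ if and only if
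\[
R_i:=\sup_{t\in[0,1]}\left(X^{(i)}_t/c\right)\le1.
\]
Let $Y_1,\dots,Y_{\tau(n)}$ be the $R_i$ with this property. The \emph{point process of
exceedances} is $N_{n,c}:=\sum_{k\le\tau(n)}\varepsilon_{Y_k}$, where $\varepsilon_y$ is the
unit mass at $y$.

We start with the density of $R_i$. The formula and its derivation are from
\citet[Lemma~2.1]{aulf12}.

\begin{lemma}\label{lem:density}
Under $P_\vartheta$, the law of $R_i$ has on $[0,1]$ the density
\[
f_{\vartheta,c}(u)=\abs c\,E\bigl(S\,h_\vartheta(\abs c uS)\bigr).
\]
In particular, $f_{0,c}=\abs cA$.
\end{lemma}

\begin{proof}
For $u\in[0,1]$ we have $cu>M$ and $\abs cuS\le u_0$. Independence and Fubini's theorem give
\[
P_\vartheta(R_i\le u)=P_\vartheta(W\le\abs cuS)=E\bigl(H_\vartheta(\abs cuS)\bigr)
=\int_0^u\abs c\,E\bigl(S\,h_\vartheta(\abs cvS)\bigr)\,dv.\qedhere
\]
\end{proof}

Put $p_{\vartheta,c}:=\int f_{\vartheta,c}$, so that $p_{0,c}=\abs cA\in(0,1)$. Merge all values
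of $R_i$ greater than $1$ into a single point. The law of this censored observation under
$P_\vartheta$ has a density with respect to its law under $P_0$, namely
$f_{\vartheta,c}/f_{0,c}$ on $[0,1]$ and $(1-p_{\vartheta,c})/(1-p_{0,c})$ at the extra point.
The product of these densities over $i\le n$ is a function of $N_{n,c}$, so it is also the
likelihood ratio of $N_{n,c}$. Its logarithm is
\begin{equation}\label{eq:loglik}
L_{n,c}(\vartheta\mid0)=\sum_{k\le\tau(n)}\log\frac{f_{\vartheta,c}(Y_k)}{f_{0,c}(Y_k)}
+(n-\tau(n))\log\frac{1-p_{\vartheta,c}}{1-p_{0,c}}.
\end{equation}

From now on $c=c_n$ satisfies $c_n\to0$ and $n\abs{c_n}\to\infty$, and $n$ is sufficiently
large. Then
\[
p_n:=\abs{c_n}A\to0,\qquad a_n:=(np_n)^{-1/2}\to0.
\]
For integrable $g:[0,1]\to\R$ define
\[
G_n(g):=a_n\sum_{k\le\tau(n)}g(Y_k)-\frac1{a_n}\int g,
\]
which is linear in $g$. Every limit law in this paper comes from the next lemma. For LAN we
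need it only for bounded $g$.

\begin{lemma}\label{lem:mgf}
Let $g_n,g$ be Borel functions on $[0,1]$ such that $g_n\to g$ uniformly and
$\int e^{t\abs g}<\infty$ for all $t>0$. Then
\[
\log E_0\left(e^{G_n(g_n)}\right)\to\frac12\int g^2
\qquad\text{and}\qquad
G_n(g_n)\to_{D_0}N\left(0,\int g^2\right).
\]
\end{lemma}

\begin{proof}
Under $P_0$ the $R_i$ are independent with constant density $p_n$ on $[0,1]$. Hence
\[
E_0\biggl(\exp\Bigl(a_n\sum_{k\le\tau(n)}g_n(Y_k)\Bigr)\biggr)=(1+x_n)^n,\qquad
x_n:=p_n\int\left(e^{a_ng_n}-1\right).
\]
The exponential series gives $\abs{e^{ay}-1-ay-a^2y^2/2}\le a^3e^{\abs y}$ for $0<a\le1$. Since
$np_n=a_n^{-2}$, we get
\[
nx_n=\frac1{a_n}\int g_n+\frac12\int g_n^2+O(a_n).
\]
In particular $nx_n^2=O(1/(na_n^2))=O(p_n)$, and so
\[
\log E_0\left(e^{G_n(g_n)}\right)=n\log(1+x_n)-\frac1{a_n}\int g_n
=\frac12\int g_n^2+O(a_n+p_n).
\]
This proves the first assertion. Applying it to $tg_n$, $t\in\R$, gives the second by the
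continuity theorem.
\end{proof}

It follows that a first order expansion of the density is enough for LAN.

\begin{lemma}\label{lem:tilt}
Let $\vartheta_n\in\Theta$, and suppose that for some bounded Borel function $g$
\begin{equation}\label{eq:first_order}
\frac{f_{\vartheta_n,c_n}}{f_{0,c_n}}=1+a_ng+o(a_n)\qquad\text{uniformly on }[0,1].
\end{equation}
Then there are Borel functions $g_n$, converging uniformly to $g$, such that
\begin{align}
L_{n,c_n}(\vartheta_n\mid0)&=G_n(g_n)-\log E_0\left(e^{G_n(g_n)}\right)\label{eq:tilt}\\
&=G_n(g)-\frac12\int g^2+o_{P_0}(1).\label{eq:lan}
\end{align}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:first_order} gives $p_{\vartheta_n,c_n}-p_n=O(p_na_n)$. Therefore
\[
b_n:=\log\frac{1-p_{\vartheta_n,c_n}}{1-p_n}=o(a_n),\qquad
g_n:=\frac1{a_n}\left(\log\frac{f_{\vartheta_n,c_n}}{f_{0,c_n}}-b_n\right)\to g
\quad\text{uniformly}.
\]
By \eqref{eq:loglik}, $L_{n,c_n}(\vartheta_n\mid0)=a_n\sum_{k\le\tau(n)}g_n(Y_k)+nb_n$, which
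differs from $G_n(g_n)$ by a nonrandom constant. The likelihood ratio has mean $1$ under $P_0$,
so this constant is the one in \eqref{eq:tilt}. Lemma~\ref{lem:mgf}, applied to $g_n$ and to
$g_n-g$, shows that $\log E_0(e^{G_n(g_n)})\to\frac12\int g^2$ and that
$G_n(g_n)-G_n(g)\to_{D_0}0$. This is \eqref{eq:lan}.
\end{proof}

In model \eqref{eq:model} the local alternatives are
\begin{equation}\label{eq:alternatives}
\vartheta_n:=\frac{\xi}{\bigl(n\abs{c_n}^{1+2\delta}\bigr)^{1/2}},\qquad\xi\in\R,
\end{equation}
and the central sequence is built from
\[
Z_{n1}:=\frac{\tau(n)-n\abs{c_n}A}{(n\abs{c_n}A)^{1/2}},\qquad
Z_{n2}:=\frac{1+\delta}{\tau(n)^{1/2}}\sum_{k\le\tau(n)}\left(Y_k^\delta-\frac1{1+\delta}\right),
\]
with $Z_{n2}:=0$ if $\tau(n)=0$. We can now prove the main result.

\begin{theorem}[{\citealp[Theorem~2.2]{aulf12}}]\label{thm:lan}
Let $c_n\uparrow0$ and $n\abs{c_n}^{1+2\delta}\to\infty$. For the alternatives
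\eqref{eq:alternatives},
\begin{align*}
L_{n,c_n}(\vartheta_n\mid0)
&=\frac{\xi B}{(1+\delta)A^{1/2}}(Z_{n1}+Z_{n2})-\frac{\xi^2B^2}{2A(2\delta+1)}+o_{P_0}(1)\\
&\to_{D_0}N\left(-\frac{\xi^2B^2}{2A(2\delta+1)},\frac{\xi^2B^2}{A(2\delta+1)}\right).
\end{align*}
Moreover, $Z_{n1}$ and $Z_{n2}$ converge jointly to independent normal rv:
\begin{equation}\label{eq:joint}
(Z_{n1},Z_{n2})\to_{D_0}N(0,1)\otimes N\left(0,\frac{\delta^2}{2\delta+1}\right).
\end{equation}
\end{theorem}

\begin{proof}
We have $n\abs{c_n}\to\infty$, $\vartheta_n\to0$ and
$\vartheta_n\abs{c_n}^\delta=\xi A^{1/2}a_n$. By \eqref{eq:remainder},
$r_{\vartheta_n}=o(a_n)$ uniformly on $[0,m\abs{c_n}]$. Inserting \eqref{eq:model} into
Lemma~\ref{lem:density} thus gives \eqref{eq:first_order} with
\[
g(u)=\frac{\xi B}{A^{1/2}}\,u^\delta,\qquad\int g^2=\frac{\xi^2B^2}{A(2\delta+1)}.
\]
So \eqref{eq:lan} holds, and Lemma~\ref{lem:mgf} yields the limit law of
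$L_{n,c_n}(\vartheta_n\mid0)$.

It remains to express $G_n(g)$ by $Z_{n1}$ and $Z_{n2}$. The function
$\psi(u):=(1+\delta)u^\delta-1$ has $\int\psi=0$ and $\int\psi^2=\delta^2/(2\delta+1)$. By
Lemma~\ref{lem:mgf} for the functions $s+t\psi$, $s,t\in\R$, and the Cram\'er--Wold device,
$(G_n(1),G_n(\psi))$ has the limit law in \eqref{eq:joint}. By definition,
\begin{equation}\label{eq:identities}
G_n(1)=Z_{n1},\qquad G_n(\psi)=\bigl(a_n^2\tau(n)\bigr)^{1/2}Z_{n2},\qquad
a_n^2\tau(n)=1+a_nG_n(1).
\end{equation}
Hence $a_n^2\tau(n)\to1$ in probability and $Z_{n2}=G_n(\psi)+o_{P_0}(1)$. This proves
\eqref{eq:joint}. Since $g=\xi B(1+\psi)/((1+\delta)A^{1/2})$, it also turns \eqref{eq:lan} into
the asserted expansion.
\end{proof}

\begin{remark}
The independence stated in the original theorem has to be read as in \eqref{eq:joint}, that is,
in the limit. For fixed $n\ge2$ the two statistics are dependent: $Z_{n1}$ determines
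$\tau(n)$, and the event $Z_{n2}>\delta$ is impossible if $\tau(n)=1$ but has positive
probability given $\tau(n)=2$.
\end{remark}

\subsection{Testing against local alternatives}

Power functions are usually obtained from LAN through Le~Cam's third lemma. Here its
conclusion can be read off from \eqref{eq:tilt}.

\begin{proposition}\label{prop:alternative}
Assume \eqref{eq:first_order}, and let $w$ be a Borel function with $\int e^{t\abs w}<\infty$
for all $t>0$. Then
\[
G_n(w)\to_{D_{\vartheta_n}}N\left(\int wg,\int w^2\right).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:tilt} and Lemma~\ref{lem:mgf}, for every $t\in\R$,
\[
E_{\vartheta_n}\left(e^{tG_n(w)}\right)
=\frac{E_0\left(e^{G_n(g_n+tw)}\right)}{E_0\left(e^{G_n(g_n)}\right)}
\to\exp\left(t\int wg+\frac{t^2}2\int w^2\right).
\]
The continuity theorem completes the proof.
\end{proof}

Let $\Phi$ be the standard normal df. \citet{aulf12} compare the optimal one-sided tests, which
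are based on $Z_{n1}+Z_{n2}$, with those based on the omnibus statistic
\[
T_{n,c_n}:=\frac1{\tau(n)^{1/2}}\sum_{k\le\tau(n)}\Phi^{-1}(Y_k)
=\frac{G_n(\Phi^{-1})}{(a_n^2\tau(n))^{1/2}},
\]
defined for $\tau(n)>0$; see also \citet{falm09}. Proposition~\ref{prop:alternative} with $w=1$
and \eqref{eq:identities} show that $a_n^2\tau(n)\to1$ in probability under $\vartheta_n$ as
well. In the setting of Theorem~\ref{thm:lan}, the choices $w=\psi$, $w=1+\psi$ and
$w=\Phi^{-1}$ (set to zero at the endpoints) then give
\begin{align*}
\frac{(2\delta+1)^{1/2}}{1+\delta}(Z_{n1}+Z_{n2})
&\to_{D_{\vartheta_n}}N\left(\frac{\xi B}{A^{1/2}(2\delta+1)^{1/2}},\,1\right),\\
T_{n,c_n}&\to_{D_{\vartheta_n}}
N\left(\frac{\xi B}{A^{1/2}}\int_0^1u^\delta\Phi^{-1}(u)\,du,\,1\right).
\end{align*}
The second limit is their Proposition~2.3. For $\xi\ne0$, the squared ratio of the two means is
their asymptotic relative efficiency of the omnibus test,
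\[
(2\delta+1)\left(\int_0^1u^\delta\Phi^{-1}(u)\,du\right)^2.
\]

\section{Exceedances in an exponential family model}\label{sec:exp}

We keep the assumption $A>0$ and replace \eqref{eq:model} by
\[
h_\vartheta(u)=\frac{e^{\vartheta T(u)}}{\int e^{\vartheta T}},\qquad u\in[0,1],\ \vartheta\in\R.
\]
Here $T$ is a bounded Borel function whose limit $C:=\lim_{u\downarrow0}T(u)$ exists and
differs from $\int T$. We may take $T(0)=C$, since this changes no distribution.
Lemmas~\ref{lem:density}--\ref{lem:tilt} and Proposition~\ref{prop:alternative} use only that
$h_\vartheta$ exists near zero and that $h_0=1$, so they apply to this model too. The local
alternatives are now
\[
\vartheta_n:=\frac{\xi}{(n\abs{c_n}A)^{1/2}\left(C-\int T\right)},\qquad\xi\in\R.
\]

\begin{theorem}[{\citealp[Theorem~3.2]{aulf12}}]
If $c_n\to0$ and $n\abs{c_n}\to\infty$, then
\[
L_{n,c_n}(\vartheta_n\mid0)=\xi Z_{n1}-\frac{\xi^2}2+o_{P_0}(1).
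\]
\end{theorem}

\begin{proof}
Uniformly for $v\in[0,m\abs{c_n}]$ we have
\[
h_{\vartheta_n}(v)=1+\vartheta_n\left(T(v)-\int T\right)+O(\vartheta_n^2)=1+a_n\xi+o(a_n).
\]
By Lemma~\ref{lem:density}, \eqref{eq:first_order} holds with the constant function $g=\xi$.
Since $G_n(\xi)=\xi Z_{n1}$, the assertion is \eqref{eq:lan}.
\end{proof}

With $g=\xi$, Proposition~\ref{prop:alternative} gives $Z_{n1}\to_{D_{\vartheta_n}}N(\xi,1)$
and $T_{n,c_n}\to_{D_{\vartheta_n}}N(0,1)$. Thus the omnibus test has asymptotic relative
efficiency zero in this model, as \citet{aulf12} found, because $\Phi^{-1}$ is orthogonal to
the constants.

\begin{thebibliography}{13}

\bibitem[Aulbach and Falk(2011)]{aulf11}
\textsc{Aulbach, S.}, and \textsc{Falk, M.} (2011).
Local asymptotic normality in $\delta$-neighborhoods of standard generalized Pareto processes.
arXiv:1108.0921.

\bibitem[Aulbach and Falk(2012)]{aulf12}
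\textsc{Aulbach, S.}, and \textsc{Falk, M.} (2012).
Testing for a generalized Pareto process.
\textit{Electron. J. Stat.} \textbf{6}, 1779--1802. arXiv:1201.6611.

\bibitem[Balkema and de~Haan(1974)]{balh74}
\textsc{Balkema, A.~A.}, and \textsc{de~Haan, L.} (1974).
Residual life time at great age.
\textit{Ann. Probab.} \textbf{2}, 792--804.

\bibitem[Buishand et~al.(2008)]{buihz08}
\textsc{Buishand, T.~A.}, \textsc{de~Haan, L.}, and \textsc{Zhou, C.} (2008).
On spatial extremes: with application to a rainfall problem.
\textit{Ann. Appl. Stat.} \textbf{2}, 624--642.

\bibitem[Curtiss(1942)]{curt42}
\textsc{Curtiss, J.~H.} (1942).
A note on the theory of moment generating functions.
\textit{Ann. Math. Statist.} \textbf{13}, 430--433.

\bibitem[Falk(1998)]{falk98}
\textsc{Falk, M.} (1998).
Local asymptotic normality of truncated empirical processes.
\textit{Ann. Statist.} \textbf{26}, 692--718.

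\bibitem[Falk et~al.(2010)]{fahure10}
\textsc{Falk, M.}, \textsc{H\"usler, J.}, and \textsc{Reiss, R.-D.} (2010).
\textit{Laws of Small Numbers: Extremes and Rare Events}. 3rd ed. Birkh\"auser, Basel.

\bibitem[Falk and Liese(1998)]{fali98}
\textsc{Falk, M.}, and \textsc{Liese, F.} (1998).
LAN of thinned empirical processes with an application to fuzzy set density estimation.
\textit{Extremes} \textbf{1}, 323--349.

\bibitem[Falk and Michel(2009)]{falm09}
\textsc{Falk, M.}, and \textsc{Michel, R.} (2009).
Testing for a multivariate generalized Pareto distribution.
\textit{Extremes} \textbf{12}, 33--51.

\bibitem[Ferreira and de~Haan(2014)]{ferh14}
\textsc{Ferreira, A.}, and \textsc{de~Haan, L.} (2014).
The generalized Pareto process; with a view towards application and simulation.
\textit{Bernoulli} \textbf{20}, 1717--1737.

\bibitem[Liese and Lorz(1999)]{lilo99}
\textsc{Liese, F.}, and \textsc{Lorz, U.} (1999).
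Contiguity and LAN-property of sequences of Poisson processes.
\textit{Kybernetika} \textbf{35}, 281--308.

\bibitem[Pickands(1975)]{pick75}
\textsc{Pickands, J., III} (1975).
Statistical inference using extreme order statistics.
\textit{Ann. Statist.} \textbf{3}, 119--131.

\bibitem[van~der Vaart(1998)]{vdv98}
\textsc{van~der Vaart, A.~W.} (1998).
\textit{Asymptotic Statistics}. Cambridge University Press, Cambridge.

\end{thebibliography}

\end{document}
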